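# Beyond shortening: stronger alphabet-dependent bounds for locally repairable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grezet, Freij-Hollanti, Westerbäck and Hollanti bound the dimension of a locally repairable code by shortening it and applying a general coding bound to what remains. We improve both steps. Our finite-length bound contains theirs and has the correct second-order behaviour at small relative distance, up to a factor of two. Our asymptotic bound is strictly stronger at every relative distance. For binary codes this remains true when their bound is combined with the exact optimum of Delsarte's linear program, determined in 2026. We also treat nonlinear codes, and we strictly improve Roth's bounds for binary codes with disjoint repair sets.

## 1. Setting and previous results

Fix a prime power $q$ and integers $\kappa\ge1$, $\delta\ge2$. Logarithms and entropies are to base $q$. Write $h_q$ for the $q$-ary entropy function and $\theta=1-1/q$.

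A linear $[n,k,d]_q$ code $C$ is a **$(\kappa,\delta)$-LRC** if each coordinate lies in a *repair set* $R$ such that $\dim C|_R\le\kappa$ and all nonzero words of $C|_R$ have weight at least $\delta$. Repair sets may overlap. This is the dimension-locality of [1]. It includes the usual locality $(r,\delta)$, where $|R|\le r+\delta-1$: take $\kappa$ to be the largest dimension of a linear code of that length and distance $\delta$.

Let $n_q(j,e)$ be the least length of a linear code of dimension $j$ and distance at least $e$, with $n_q(0,e)=0$. The Griesmer bound says $n_q(j,e)\ge G(j,e):=\sum_{i<j}\lceil e/q^i\rceil$. Since $G(j,\delta)/j$ is nonincreasing,
$$\rho:=\max_{1\le j\le\kappa}\frac{j}{n_q(j,\delta)}\ \le\ \rho_G:=\frac{\kappa}{G(\kappa,\delta)}<1 .$$

For a sequence of codes, *rate* means $\limsup n^{-1}\log|C|$ and *relative distance* means $\liminf d/n$. Let $\mathcal R(\Delta)$ be the supremal rate of $(\kappa,\delta)$-LRCs of relative distance at least $\Delta$. Let $\alpha(\Delta)$ be the same quantity for all codes, linear or not.

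**The residual-code bound.** The main theorem of [1] extends the Cadambe–Mazumdar bound [2]. For $\lambda=a\kappa+b$ with $0\le b<\kappa$, it states
$$k\le\lambda+k_{\rm opt}(n-N_G(\lambda),d),\qquad N_G(\lambda)=(a+1)G(\kappa,\delta)-G(\kappa-b,\delta).\tag{1}$$
Here $k_{\rm opt}$ is the largest dimension for the given length and distance. The asymptotic form is $\mathcal R\le\mathsf S_{\rho_G}\alpha$, where
$$\mathsf S_\rho f(\Delta)=\inf_{\Delta\le u\le\theta}\Big\{\Big(1-\frac\Delta u\Big)\rho+\frac\Delta u f(u)\Big\}.$$

**Current bounds on $\alpha$.** The MRRW bounds [6] used in [1] were improved in 2026 [7, 8]. We use the formulation of Alrabiah and Guruswami [8].

A *channel* $W$ assigns a finite-dimensional density matrix $W_x$ to each $x\in\mathbb F_q$. For a classical variable $Z$ and a quantum system $Y$, let $\sigma_z$ be the state of $Y$ given $Z=z$, multiplied by $\Pr[Z=z]$. Put $\sigma=\sum_z\sigma_z$. The *pretty good measurement* (PGM) and its error are
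$$M_z=\sigma^{-1/2}\sigma_z\sigma^{-1/2},\qquad e(Z|Y)=1-\sum_z\operatorname{Tr}\sigma_zM_z,$$
with inverses taken on the support. For an input $X\sim P$ with output $Y$, and $\Delta>0$, put
$$\Phi_P(\Delta)=\inf_W\{I(X;Y):\ e(X|Y)<\Delta\}.$$
For uniform $P$ we write $\Phi$, $\chi(W)=I(X;Y)$ and $e(W)=e(X|Y)$.

Then $\alpha\le\Phi$, and $\Phi_P$ bounds the rate of codes of composition $P$ [8, 10]. For $q=2$, Salmon [9, Theorem 1.1 and Remark 1.2] computed $\Phi$ in terms of elliptic integrals and proved that it is the exact rate of Delsarte's linear program. Thus $\mathsf S_{\rho_G}\Phi$ is the strongest available binary form of [1]. To our knowledge, no later asymptotic bound exploits $\delta\ge3$ while allowing overlaps.

**Other bounds.** For $\delta=2$ there are coset-graph bounds [3], sphere-packing bounds [4], and Roth's bounds [5], which are strongest for disjoint repair sets. For binary LDPC codes with checks of weight three, [8] improves the first MRRW bound by decoding each bit with one check. There are also finite-length linear programs [11].

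## 2. New results

**Theorem 1.** For $0<u\le\theta$ put
$$\Psi(u)=\Phi(u)-(1-\rho)\,\Phi(u^*),\qquad u^*=\theta-\theta(1-u/\theta)^{\kappa+1}.$$
For all $q,\kappa,\delta$ and every $0<\Delta<\theta$,
$$\mathcal R(\Delta)\ \le\ \mathsf S_\rho\Psi(\Delta)\ <\ \mathsf S_{\rho_G}\Phi(\Delta)\ \le\ \Phi(\Delta).$$

For $q=2$ the bound is explicit by [9]. In particular, binary codes of bounded locality fall exponentially short of the Delsarte bound at every relative distance in $(0,1/2)$.

For the finite-length result, define
$$N(\lambda)=\min\Big\{\sum_i n_q(k_i,\delta)+n_q\big(b,\lceil\delta/q^{\kappa-b}\rceil\big)\Big\},$$
over all decompositions $\lambda=\sum_ik_i+b$ with $0\le k_i\le\kappa$ and $0\le b<\kappa$. Let $A_q(n,d)$ be the largest size of a code of length $n$ and distance at least $d$. Let $V_q(T,t)=\sum_{i\le t}\binom Ti(q-1)^i$.

**Theorem 2.** We have $N(\lambda)\ge N_G(\lambda)$. Let $C$ be an $[n,k,d]$ $(\kappa,\delta)$-LRC. If $N(\lambda)>n$, then $k<\lambda$. Otherwise, for every integer $t$ with $0\le 2\delta t<d$,
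$$k\le\lambda+\log A_q\big(n-N(\lambda),\,d-2\delta t\big)-\log V_q\Big(\Big\lfloor\frac{N(\lambda)}{\kappa^2\delta^3}\Big\rfloor,t\Big).$$
For $t=0$, the term $\log A_q$ may be replaced by the largest dimension of a linear code.

The case $t=0$ already implies (1). For example, take $q=2$, $(\kappa,\delta)=(5,3)$, $n=70$ and $d=3$. Then (1) gives $k\le43$, while $N(40)=68$ gives $k\le40$. Ten copies of the $[7,4,3]$ code attain this.

**Corollary 3.**

(a) As $\Delta\to0$,
$$\rho-\frac\Delta\delta\log\frac1\Delta-O(\Delta)\ \le\ \mathcal R(\Delta)\ \le\ \rho-\frac\Delta{2\delta}\log\frac1\Delta+O(\Delta).$$

(b) If $0<\Delta<\theta$ and $\mathsf S_{\rho_G}\alpha(\Delta)<\alpha(\Delta)$, then $\mathcal R(\Delta)<\mathsf S_{\rho_G}\alpha(\Delta)$.

By comparison, [1] gives only $\rho_G-O(\Delta)$ near zero. Part (b) says that wherever [1] gains anything from locality, it is not tight, even with the true, unknown function $\alpha$.

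Knowing the local codes gives larger numerical gains. Call $W$ *symmetric* if for each affine permutation $\pi$ of $\mathbb F_q$ there is a unitary $U_\pi$ with $W_{\pi x}=U_\pi W_xU_\pi^*$ for all $x$. Send a uniform word $X$ of a linear code $L\subseteq\mathbb F_q^R$ through $W$, coordinate by coordinate. Put
$$f_L(A)=I(X_A;Y_A),\qquad \rho_L(W)=\max_{A\subsetneq R}\frac{f_L(R)-f_L(A)}{|R\setminus A|},\qquad e_L(W)=\max_{i\in R}e(X_i|Y_R).$$

Let $\mathcal L$ be a finite set of linear codes. Call a linear code $C$ *$\mathcal L$-local* if each coordinate lies in a set on which the restriction of $C$, padded with zero coordinates, is monomially equivalent to a subcode of some $L\in\mathcal L$.

**Theorem 4.** Let $W$ be symmetric, with $e_L(W)<\Delta$ for all $L\in\mathcal L$. Then $\mathcal L$-local codes of relative distance at least $\Delta$ have rate at most $\max_{L\in\mathcal L}\rho_L(W)$. If the monomial automorphisms of $L$ are transitive on coordinates, then $\rho_L(W)=f_L(R)/|R|$.

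For binary linear codes at $\Delta=0.3$ we obtain the following. The first row uses the parameters of Figure 1 of [1].

| Locality $(r,\delta)$ | $\mathsf S_{\rho_G}\Phi$ | Roth [5, Table I] (disjoint sets, MRRW inputs) | Theorem 4 (any overlaps) |
|---|---|---|---|
| $(4,3)$ | $\approx0.182$ | – | **0.1669** |
| $(3,2)$ | $\approx0.242$ | 0.2391 | **0.2328** |

An arbitrary code has *locality $r$* if each coordinate is a function of at most $r$ others.

**Theorem 5.** Suppose $q=2$ or $P$ is uniform, and let $0<\Delta<\theta_P:=1-\sum_xP(x)^2$. Codes of locality $r$ and relative distance at least $\Delta$, all of whose words have composition $P+o(1)$, have rate at most $\Phi_P(\Delta)-\gamma_P(\Delta)$, where
$$\gamma_P(\Delta)=\frac{2(1-\max_xP(x))^2}{(r+1)\ln q}\Big(\frac{1-\Delta/\theta_P}{2}\Big)^{2r+2}.$$
For uniform $P$ the composition hypothesis can be dropped. Moreover, the supremal rate of arbitrary codes of locality $r$ is strictly below the Cadambe–Mazumdar bound $\mathsf S_{r/(r+1)}\Phi(\Delta)$ for all $0<\Delta<\theta$.

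In Section 9 we deduce a strict improvement of Roth's binary bounds for disjoint repair sets, at every distance. We do not claim to beat [5] for all parameters when $q>2$ or repair sets overlap. We make no comparison with the finite-length programs [11].

## 3. Chains of repair sets

**Repair sets may be assumed to have size at most $\ell:=\kappa\delta$.** If coordinate $i$ is identically zero, use $\{i\}$. Otherwise let $R\ni i$ be a repair set. Choose an information set $B_1\ni i$ of $C|_R$, then an information set $B_2$ of $C|_{R\setminus B_1}$, and so on up to $B_\delta$.

A nonzero word of $C|_R$ is either nonzero on every $B_j$, or vanishes on some $B_j$ and hence is supported in $B_1\cup\dots\cup B_{j-1}$. In both cases it has weight at least $\delta$ on $\bigcup_jB_j$. So this union is a repair set.

**The greedy estimate.** Let $R_1,\dots,R_s$ be repair sets with union $F$. Put $E_j=R_j\setminus\bigcup_{i<j}R_i$. Let $K_j$ be the code on $E_j$ formed by the words of $C|_{R_j}$ supported in $E_j$. It has distance at least $\delta$ and dimension $k_j\le\kappa$. Define
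$$\Lambda=\{x\in\mathbb F_q^F:\ x_{R_j}\in C|_{R_j}\text{ for all }j\}\supseteq C|_F .$$
Exposing the blocks $E_j$ in order gives
$$\dim\Lambda\le\sum_jk_j,\qquad |E_j|\ge n_q(k_j,\delta),\qquad\text{and so}\quad \dim\Lambda\le\rho|F|.\tag{2}$$

Shortening $C$ on $F$ leaves a $(\kappa,\delta)$-LRC, with repair sets $R\setminus F$. Its dimension is at least $k-\rho|F|$ and its distance is at least $d$. Taking $|F|=(1-\Delta/u)n+O(1)$ gives
$$\mathcal R\le\mathsf S_\rho\mathcal R.\tag{3}$$

## 4. Proofs of Theorem 2 and Corollary 3

The residual-code step below comes from [1]. Shortening to a ball instead of a point comes from [12], and was applied to $\delta=2$ in [5].

**Properties of $N$.** Put $g_i=\lceil\delta/q^i\rceil$. Then $N_G(\lambda)$ is the sum of the first $\lambda$ terms of the periodic sequence $g_{\kappa-1},\dots,g_0,g_{\kappa-1},\dots,g_0,\dots$. For any $b<\kappa$, its first $b$ terms sum to $G(b,\lceil\delta/q^{\kappa-b}\rceil)$. Any $j\le\kappa$ consecutive terms sum to at most $G(j,\delta)$. The Griesmer bound therefore gives $N\ge N_G$.

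Lowering one positive part of a decomposition strictly lowers its cost, so $N$ is strictly increasing. The definition of $\rho$ gives $N(\lambda)=\lambda/\rho+O(1)$. Applying (2) with $F=[n]$ gives $N(k)\le n$. This settles the case $N(\lambda)>n$.

**Lemma 6.** Let $m=N(\lambda)\le n$ and $T=\lfloor m/(\delta\ell^2)\rfloor$. There are a set $F$ of size $m$ and nonzero words $v_1,\dots,v_T\in\mathbb F_q^F$, with disjoint supports and weights at most $\delta$, such that $L=C|_F+\langle v_1,\dots,v_T\rangle$ has dimension at most $\lambda$.

*Proof.* Let $F_0$ be a maximal union of repair sets with $|F_0|\le m$. If $|F_0|=m$, put $R=\emptyset$. Otherwise let $R$ be a repair set not contained in $F_0$, so that $|F_0\cup R|>m$.

Write $F_0=R_1\cup\dots\cup R_s$ with no redundant set. Then $s\ge(m-\ell+1)/\ell$. Each $R_j$ has a nonempty private part $P_j$, consisting of the coordinates in no other $R_i$. At most $\ell-1$ private parts meet $R$.

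For each non-private coordinate of $F_0$, choose two indices whose sets contain it and join them by an edge. This graph has maximum degree at most $\ell-1$. So it has an independent set $J$, with $P_j\cap R=\emptyset$ for all $j\in J$, such that
$$|J|\ge\frac{s-\ell+1}{\ell}>\frac m{\ell^2}-1 .$$
Thus $|J|\ge\delta T$.

Every non-private coordinate lies in a set whose index is outside $J$. Order the sets with those of $J$ last. Then $E_j=P_j$ for $j\in J$.

Call $j\in J$ *good* if $K_j$ has a word of weight $\delta$. Extended by zeros, that word belongs to $\Lambda$, the space defined in Section 3 for $F_0$. If $j\in J$ is not good, we can puncture one coordinate of $K_j$, so
$$|E_j|\ge n_q(k_j,\delta)+1 .$$
This also holds when $k_j=0$.

Suppose $\beta$ indices of $J$ are not good, and put $a=\lfloor\beta/\delta\rfloor$. Take one weight-$\delta$ word for each good index. For $a$ of the other indices, take a unit vector supported in $P_j$. This gives at least $T$ words with disjoint supports, all avoiding $R$. Keep $T$ of them as the $v_i$.

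Together with $C|_{F_0}$, they span a space of dimension at most $\lambda_0:=a+\sum_jk_j$. Since $n_q(1,\delta)=\delta$,
$$N(\lambda_0)\le a\,n_q(1,\delta)+\sum_jn_q(k_j,\delta)\le|F_0|\le N(\lambda).\tag{4}$$
Hence $b:=\lambda-\lambda_0\ge0$. If $|F_0|=m$, we are done.

Otherwise let $K$ consist of the words of $C|_R$ supported in $E=R\setminus F_0$. We claim that some $E'\subseteq E$ of size $m-|F_0|$ has $\dim K|_{E'}\le b$.

If $b\ge\dim K$, any subset of that size works. If $b<\dim K$, take residual codes $\dim K-b$ times. Each step lowers the dimension by one and divides the distance by at most $q$. We obtain a restriction $K|_{E''}$ of dimension $b$ with $|E''|\ge n_q(b,\lceil\delta/q^{\kappa-b}\rceil)$. By (4) and the definition of $N$, we have $|F_0|+|E''|\ge m$. Choose $E'\subseteq E''$.

Put $F=F_0\cup E'$ and extend the $v_i$ by zeros. Suppose a word $c_F+v\in L$ vanishes on $F_0$, where $c\in C$ and $v\in\langle v_i\rangle$. Since $v$ vanishes on $R\cap F_0$, so does $c$. Thus the restriction of the word to $E'$ lies in $K|_{E'}$. Therefore $\dim L\le\lambda_0+b=\lambda$. ∎

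**Proof of Theorem 2.** Let $B\subseteq L$ consist of the linear combinations of at most $t$ of the $v_i$. It has $V_q(T,t)$ elements and diameter at most $2\delta t$.

By averaging over $y\in L$, some translate $y+B$ contains $c_F$ for at least $q^{k-\lambda}V_q(T,t)$ codewords $c$. Outside $F$, these codewords are at mutual distance at least $d-2\delta t>0$. This proves the bound. For $t=0$, take $y=0$ to obtain a linear code. ∎

**Proof of Corollary 3.** Put $c=1/(\kappa^2\delta^3)$.

(a) Take $N(\lambda)=n-O(1)$ and $t=(\Delta/(2\delta)-o(1))n$. For small $\Delta$, Theorem 2 gives $\mathcal R(\Delta)\le\rho-c\,h_q(\Delta/(2\delta c))$. This is the upper bound.

The lower bound is the usual Gilbert–Varshamov argument. Take a direct sum of copies of an $[n_0,j,\ge\delta]$ code with $j\le\kappa$ and $j/n_0=\rho$. With $z=\Delta^{1/\delta}$, the number of its words of weight at most $\Delta n$ is at most
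$$M=z^{-\Delta n}(1+q^jz^\delta)^{n/n_0}.$$
A maximal linear subcode of distance greater than $\Delta n$ covers the direct sum with radius $\Delta n$. It therefore has at least $q^{\rho n}/M$ words, as required.

(b) Ordinary shortening gives $\alpha(u)\le\alpha((1-\varepsilon)u)\le\alpha(u)+\varepsilon$. So $\alpha$ is continuous on $(0,\theta]$, and the infimum defining $\mathsf S_\rho\alpha(\Delta)$ is attained at some $u$. The hypothesis forces $u>\Delta$.

Put $x=1-\Delta/u>0$. Apply Theorem 2 with $N(\lambda)=xn+O(1)$ and $t=\lfloor\varepsilon\Delta n/(2\delta)\rfloor$. For small $\varepsilon$,
$$\mathcal R(\Delta)\le\mathsf S_\rho\alpha(\Delta)+\varepsilon-cx\,h_q\Big(\frac{\varepsilon\Delta}{2\delta cx}\Big).$$
The last term has order $\varepsilon\log(1/\varepsilon)$. Hence $\mathcal R(\Delta)<\mathsf S_\rho\alpha(\Delta)\le\mathsf S_{\rho_G}\alpha(\Delta)$. ∎

## 5. A converse that keeps the correlations

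Write $H$ for von Neumann entropy and $D$ for relative entropy. We use strong subadditivity, data processing, and operator monotonicity of the logarithm. We also use three facts about the PGM.

* **(F1)** Discarding part of $Y$ cannot decrease $e(Z|Y)$. This is data processing for the sandwiched Rényi divergence of order two [14], applied to $\sigma_{ZY}$ and $\mathbf 1\otimes\sigma_Y$.
* **(F2)** If $S$ is classical, then $e(Z|Y,S)$ is the average over $s$ of the error given $S=s$. This follows from the block-diagonal form of the states.
* **(F3)** The error is upper semicontinuous in the states. Indeed, completing the square shows that $1-e$ is the maximum, over Hermitian $A_z$, of $\sum_z\operatorname{Tr}(2A_z\sigma_z-A_z\sigma^{1/2}A_z\sigma^{1/2})$.

Mix a small multiple of the maximally mixed state into each $W_x$. This preserves symmetry and, by (F3), any finite set of strict upper bounds on errors. It changes entropies arbitrarily little. So in our upper bounds we may assume $W_x\succeq\beta\mathbf 1$ for some $\beta>0$.

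In the definition of $\Phi$ we may also assume that $W$ is symmetric. Apply a random affine permutation to the input and append that permutation to the output. Neither $\chi(W)$ nor $e(W)$ changes.

The next lemma is the criterion of [8], with the capacity replaced by the actual mutual information. Strong converses of this form are known [15]. We include a direct proof.

**Lemma 7.** Fix $s>0$ and a channel with $W_x\succeq\beta\mathbf 1$. Let $X$ be uniform on any code $C\subseteq\mathbb F_q^n$ of distance $d$, with output $Y$. Suppose $\sum_ie(X_i|Y)\le(1-2s)d$. Then there is a subcode $C'$ such that, for $X'$ uniform on $C'$ with output $Y'$,
$$\log|C|\le I(X';Y')+O_{\beta,s}(\sqrt n).$$
If $C$ is linear and $W$ is symmetric, we may take $C'=C$.

*Proof.* **Decoding.** Write $W_c=\bigotimes_iW_{c_i}$. Let $(M_c)$ be the PGM for $X$, with outcome $\hat X$. Summing $M_c$ over the words with a given value of $c_i$ gives the PGM for $X_i$. Hence
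$$d\Pr[\hat X\ne X]\le\sum_i\Pr[\hat X_i\ne X_i]=\sum_ie(X_i|Y),$$
and $\Pr[\hat X=X]\ge2s$.

So $C'=\{c:\operatorname{Tr}W_cM_c\ge s\}$ has at least $s|C|$ words. In the linear symmetric case, translations by codewords act unitarily, so all these traces are equal and $C'=C$. Let $\tau$ be the average of $W_c$ over $C'$.

**Concentration.** Let $\nu$ be any mixture of the states $W_{c'}$, and let $\nu_{-i}$ be its partial trace over coordinate $i$. Then
$$\beta\,\nu_{-i}\otimes\mathbf 1\preceq\nu\preceq\nu_{-i}\otimes\mathbf 1 .$$
By operator monotonicity, $\log\nu$ is within $\log(1/\beta)$, in operator norm, of an operator acting trivially on coordinate $i$.

We now use the Efron–Stein argument. Fix $c\in C'$ and give matrices the tensor-product inner product $\langle A,B\rangle=\operatorname{Tr}W_cA^*B$. Let $Q_i$ be the orthogonal projection onto the operators acting trivially on coordinate $i$. These projections commute, and their product projects onto the scalars. Since $1-\prod_iQ_i\preceq\sum_i(1-Q_i)$,
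$$\operatorname{Var}_{W_c}(\log\nu)\le\sum_i\|(1-Q_i)\log\nu\|^2\le n\log^2(1/\beta).$$

Put $\varepsilon=(s/6)^2$, $u=\sqrt{n/\varepsilon}\,\log(1/\beta)$ and $m=\operatorname{Tr}W_c\log\tau$. Consider the spectral projections
$$\Pi=\{\log\tau\ge m-u\},\qquad\Pi'=\{\log W_c\le-H(W_c)+u\}.$$
By Chebyshev's inequality, each has probability at least $1-\varepsilon$ in the state $W_c$.

**Counting.** We have $\tau\succeq q^{m-u}\Pi$ and $\mathbf 1\succeq q^{H(W_c)-u}\Pi'W_c$. Since $D(W_c\|\tau)=-H(W_c)-m$,
$$\operatorname{Tr}\tau M_c\ge q^{m-u}\operatorname{Tr}\Pi M_c\Pi\ge q^{-D(W_c\|\tau)-2u}\operatorname{Tr}(\Pi'W_c\,\Pi M_c\Pi).$$
Removing $\Pi'$ changes the last trace by at most $\varepsilon$. Removing both copies of $\Pi$ then changes it by at most $2\sqrt\varepsilon$, by Cauchy–Schwarz. So that trace is at least $s/2$.

Sum over $c\in C'$ and apply Jensen's inequality. The average of $D(W_c\|\tau)$ is $I(X';Y')$, so
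$$1\ge\frac s2\,|C'|\,q^{-I(X';Y')-2u}.\qquad∎$$

## 6. Proof of Theorem 1

Each short parity check wastes information, as in Gallager's bound for LDPC codes [13]. The additional point here is that the waste can be bounded below by $\Phi$ itself, uniformly over all channels.

**Step 1: parity channels.** Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Put $\widehat W_a=q^{-1}\sum_x\psi(ax)W_x$ and $\sigma=\widehat W_0$. Parseval's identity gives
$$1-e(W)=\frac1q\sum_a\big\|\sigma^{-1/4}\widehat W_a\sigma^{-1/4}\big\|_2^2 .\tag{5}$$
The term $a=0$ equals $1$. For symmetric $W$ the other terms have a common value $\eta\in[0,1]$. Thus $e(W)=\theta(1-\eta)$.

Let $W^{[w]}$ be the channel that, on input $z$, sends through $W$ a uniform word of length $w$ with coordinate sum $z$. Its Fourier coefficients are $\widehat W_a^{\otimes w}$. By (5), $e(W^{[w]})=\theta(1-\eta^w)$.

If $e(W)<u\le\theta$ and $1\le w\le\kappa+1$, it follows that $e(W^{[w]})<u^*$. Hence
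$$\chi(W^{[w]})\ge\Phi(u^*).\tag{6}$$

**Step 2: $\mathcal R\le\Psi$.** Apply (2) with $F=[n]$. The space $\Lambda^\perp\subseteq C^\perp$ has dimension $m\ge(1-\rho)n$, and it is the sum of the duals of the local codes. Each such dual is spanned by words of weight at most $\kappa+1$, namely the rows of a systematic parity-check matrix. So $C$ satisfies $m$ independent checks of weight at most $\kappa+1$.

Let $W$ be symmetric with positive definite states and $e(W)<u$. Let $X$ be uniform on $C$, with output $Y$. Let $U$ be uniform on $\mathbb F_q^n$, with output $\tilde Y$, and let $S$ be the coset $U+C$.

The values $Z_1,\dots,Z_m$ of the checks on $U$ are independent, uniform, and determined by $S$. Independence and the chain rule give $I(S;\tilde Y)\ge\sum_jI(Z_j;\tilde Y)$. By symmetry and (6), each summand is at least $\Phi(u^*)$. Symmetry also gives $I(U;\tilde Y|S)=I(X;Y)$. Therefore
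$$n\chi(W)=I(S;\tilde Y)+I(U;\tilde Y|S)\ge(1-\rho)n\,\Phi(u^*)+I(X;Y).$$

By (F1), $e(X_i|Y)\le e(W)$ for every $i$. So Lemma 7 applies to sequences of relative distance at least $u$, and gives
$$\mathcal R(u)\le\chi(W)-(1-\rho)\Phi(u^*).$$
Taking the infimum over $W$ yields $\mathcal R\le\Psi$. By (3), $\mathcal R\le\mathsf S_\rho\Psi$.

**Step 3: strictness.** Choose between two channels at random and append the choice to the output. By (F2), this shows that every $\Phi_P$ is convex, hence continuous, on $(0,\infty)$. The Holevo and Fano inequalities give $\Phi(u)\ge1-h_q(u)>0$ for $u<\theta$.

Consider the symmetric *pure-state channel* with states
$$|\phi_x\rangle=\sum_a\sqrt{\mu(a)}\,\psi(ax)|a\rangle,\qquad \mu(0)=1-p,\quad\mu(a)=\frac p{q-1}\ \ (a\ne0).$$
It has $\chi=h_q(p)$ and $\eta=\sum_a\sqrt{\mu(a)\mu(a+1)}\ge\sqrt{p(1-p)/(q-1)}$. Hence, as $\eta\to0$,
$$\Phi(\theta(1-\eta))=O(\eta^2\log(1/\eta)).\tag{7}$$

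Now write
$$\mathsf S_\rho\Phi(\Delta)=\rho-\Delta\max_{\Delta\le u\le\theta}\frac{\rho-\Phi(u)}u .$$
The quotient at $u=\theta(1-\eta)$ exceeds its value at $\theta$ whenever $\Phi(u)<\rho\eta$. By (7), the maximum is therefore attained at some $u<\theta$. There $u^*<\theta$, so $\Psi(u)<\Phi(u)$. Thus
$$\mathsf S_\rho\Psi(\Delta)<\mathsf S_\rho\Phi(\Delta)\le\mathsf S_{\rho_G}\Phi(\Delta).$$
The last inequality of the theorem follows by taking $u=\Delta$. ∎

## 7. Proof of Theorem 4, and the examples

The use of local decoding extends the one-check argument of [8].

By symmetry, $f_L(A)=H(Y_A)-|A|H(W_0)$, and monomial equivalence changes neither entropies nor errors. Passing from $L$ to a linear subcode $L'$ amounts to revealing the coset $X+L'$. By strong subadditivity, (F1) and (F2), this increases neither $H(Y_{R\setminus A}|Y_A)$ nor $e(X_i|Y_R)$. Padded zero coordinates have fixed outputs and may be included in $A$.

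Cover $[n]$ by sets $R_j$ as in the definition of $\mathcal L$-locality, with new parts $E_j$. For $X$ uniform on $C$, the chain rule and strong subadditivity give
$$I(X;Y)\le\sum_j\Big(H(Y_{E_j}|Y_{R_j\setminus E_j})-|E_j|H(W_0)\Big)\le n\max_L\rho_L(W).$$
Also $e(X_i|Y)\le\max_Le_L(W)<\Delta$ for every $i$. Lemma 7 proves the rate bound.

For the last assertion, number the coordinates of $R$. Since $f_L$ is submodular,
$$f_L(A)\ge\sum_{i\in A}\big(f_L([i])-f_L([i-1])\big).$$
Average over the images of $A$ under the transitive group. This gives $f_L(A)\ge|A|f_L(R)/|R|$, so $A=\emptyset$ attains the maximum defining $\rho_L$. ∎

**Binary pure-state channels.** Let $g_i$ be the columns of a generator matrix of $L$, assumed nonzero. Let $\mu$ now be the law of $\sum_iU_ig_i$, where the $U_i$ are independent Bernoulli$(p)$ variables.

In a suitable orthonormal basis, the output for the message $m$ is $\sum_v\sqrt{\mu(v)}(-1)^{m\cdot v}|v\rangle$. The average state is $\operatorname{diag}(\mu)$. The channel $X_i\to Y_R$ has nontrivial Fourier coefficient $\sum_v\sqrt{\mu(v)\mu(v+g_i)}\,|v\rangle\langle v+g_i|$. By (5),
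$$f_L(R)=H(\mu),\qquad1-2e(X_i|Y_R)=\sum_v\sqrt{\mu(v)\mu(v+g_i)}.$$

**Locality $(3,2)$.** Every coordinate lies in a check of weight at most four. So we may take $\mathcal L$ to consist of the $[4,3,2]$ parity code, which is transitive.

With $s=p(1-p)$, the law $\mu$ has masses $\mu_0=1-4s+2s^2$ (once), $\mu_1=s-2s^2$ (four times) and $\mu_2=2s^2$ (three times). At $p=0.0385$,
$$1-2e_L=2\sqrt{\mu_1}\,(\sqrt{\mu_0}+3\sqrt{\mu_2})>0.4004,\qquad H(\mu)/4<0.2328.$$

**Locality $(4,3)$.** Let $L$ be the transitive $[6,3,3]$ code whose columns are six distinct nonzero vectors of $\mathbb F_2^3$. We check that $\mathcal L=\{L\}$ suffices. A zero coordinate is covered by a singleton. The other local codes have length at most six and dimension one, two or three.

* In dimension one, each nonzero coordinate lies in a triple repetition code, which embeds in $L$.
* In dimension two, any two of the three nonzero columns have multiplicities summing to at least three. So each nonzero coordinate lies in a triple repetition code or in the $[5,2,3]$ code with multiplicities $(2,2,1)$. The latter is a shortening of $L$.
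* In dimension three, the code is equivalent to $L$. Indeed, a zero or repeated column would give a $[5,3,3]$ or $[4,2,3]$ code, contrary to the Griesmer bound.

With $\varepsilon=1-2p$, the masses are $\mu_\pm=(1\pm4\varepsilon^3+3\varepsilon^4)/8$ (once each) and $\mu_1=(1-\varepsilon^4)/8$ (six times). At $p=0.0265$,
$$1-2e_L=2\sqrt{\mu_1}\,(\sqrt{\mu_+}+\sqrt{\mu_-})+4\mu_1>0.4003,\qquad H(\mu)/6<0.1669.$$

In both examples $e_L<0.3$, which proves the last column of the table.

## 8. Proof of Theorem 5

Take a channel with positive definite states and with error $e_P<\Delta$ under the prior $P$. Let $\chi_P$ be its mutual information. If $P$ is uniform, take the channel symmetric.

Let $X$ be uniform on $C$, and let $J$ be an independent uniform index. By (F1) and (F2),
$$\frac1n\sum_ie(X_i|Y)\le e(X_J|Y_J,J)\le e(X_J|Y_J)=e_P+o(1).$$
So Lemma 7 applies. Let $\tau$ be the state of $Y'$, and put $\sigma=\sum_xP(x)W_x$. The composition hypothesis gives
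$$I(X';Y')=\mathbb E\,D(W_{X'}\|\sigma^{\otimes n})-D(\tau\|\sigma^{\otimes n})=n\chi_P+o(n)-D(\tau\|\sigma^{\otimes n}).$$
It remains to show that $D(\tau\|\sigma^{\otimes n})\ge n\gamma_P(\Delta)$.

Measure each $Y'_i$ with the one-letter PGM for the prior $P$, obtaining $Z_i$. This measurement sends $\sigma$ to $P$, so the induced classical channel $K$ fixes $P$. It has the form
$$K(z|x)=\xi\,1[z=x]+(1-\xi)P(z).$$
For $q=2$ every stochastic matrix fixing $P$ has this form. For uniform $P$ it follows from symmetry.

Since $e_P=(1-\xi)\theta_P$, we have $1-\Delta/\theta_P<\xi\le1$. On signed measures, $K$ has inverse $\nu\mapsto(\nu-(1-\xi)\nu(\mathbb F_q)P)/\xi$. This inverse has $\ell_1$ operator norm at most $2/\xi$.

Greedily choose sets $R_j=A_j\cup\{i_j\}$, where $|A_j|\le r$, the symbols on $A_j$ determine symbol $i_j$, and $i_j$ lies in no earlier set. Continue until $[n]$ is covered. This takes at least $n/(r+1)$ sets.

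Order the coordinates block by block, so that $A_j$ precedes $i_j$. Data processing, the chain rule and convexity give
$$D(\tau\|\sigma^{\otimes n})\ge D(P_Z\|P^{\otimes n})\ge\sum_jD\big(P_{Z_{R_j}}\big\|P_{Z_{A_j}}\otimes P\big).$$

Since $X'_{A_j}$ determines $X'_{i_j}$, the signed measure $P_{X'_{R_j}}-P_{X'_{A_j}}\otimes P$ has $\ell_1$ norm at least $2(1-\max P)$. Its image under $K^{\otimes R_j}$ is $P_{Z_{R_j}}-P_{Z_{A_j}}\otimes P$. This image therefore has norm at least $2(1-\max P)(\xi/2)^{r+1}$. Pinsker's inequality proves the required bound.

For uniform $P$, any code has a translate in which at least half the words have composition $P+o(1)$. Translation and passing to subcodes preserve locality and distance. This removes the composition hypothesis.

Finally, let $F$ be the union of an initial segment of the $R_j$. The code has at most $q^{r|F|/(r+1)}$ restrictions to $F$. Fixing the most frequent one leaves a code of locality $r$ on the other coordinates. So the rate is at most $\mathsf S_{r/(r+1)}(\Phi-\gamma_P)(\Delta)$, where $\gamma_P(\theta)=0$. As in Step 3 of Section 6, this is strictly below $\mathsf S_{r/(r+1)}\Phi(\Delta)$. ∎

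## 9. Improving Roth's bounds

Let $q=2$ and $w=r+1\ge2$. Let $\mathcal R^{\rm dis}$ be the rate function for arbitrary subsets of direct sums $\Lambda$ of linear codes of length at most $w$ and distance at least two. These are the all-disjoint linearly recoverable codes of [5]. Put
$$g(\omega)=\sup_{0<z\le1}\Big\{1+\omega\log z-\frac1w\log\big((1+z)^w+(1-z)^w\big)\Big\}.$$

We use the following from [5]. The function $g$ is continuous, convex and strictly decreasing on $[0,\frac12]$, with $g(\frac12)=0$. The Gilbert–Varshamov-type bound is $\mathcal R^{\rm dis}\ge g$. Roth's Theorem 1 gives, for $0\le t<1$ and $u,v\in[0,\frac12]$,
$$\mathcal R^{\rm dis}(tu+(1-t)v)\le t\,g(u/2)+(1-t)\mathcal R^{\rm dis}(v).\tag{8}$$

His Theorem 2 bounds $\mathcal R^{\rm dis}(v)$ by $g(\omega)$ plus any bound for codes of relative weight $\omega$ and relative distance $v$. Write $\Phi_\omega,\gamma_\omega$ for $P=(1-\omega,\omega)$. With the channel bounds as inputs, Roth's two theorems give
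$$B(v)=\inf_{0<\omega\le1/2}\{g(\omega)+\Phi_\omega(v)\},\qquad B^*(\Delta)=\inf_{tu+(1-t)v=\Delta}\{t\,g(u/2)+(1-t)B(v)\}.$$
Here $B(0)=g(0)$, $t\in[0,1]$ and $u,v\in[0,\frac12]$.

**Corollary 8.** For every $0<\Delta<\frac12$, we have $\mathcal R^{\rm dis}(\Delta)<B^*(\Delta)$.

*Proof.* **Step 1: $\mathcal R^{\rm dis}(v)<B(v)$ for $0<v<\frac12$.** We repeat Roth's averaging. Delete the zero coordinates of $\Lambda$, which can only increase rate and relative distance.

Give each $x\in\Lambda$ probability proportional to $z^{{\rm wt}(x)}$, choosing $z\in(0,1]$ so that the mean weight is $\omega n$. For fixed $\omega>0$, this $z$ is bounded away from zero. The blocks are independent, so at least half the probability lies on weights $\omega n+O(\sqrt n)$.

There are at least $n/w$ blocks, each with a nonzero dual word. The MacWilliams identity gives
$$\frac1{|\Lambda|}\sum_{x\in\Lambda}z^{{\rm wt}(x)}\ge2^{-n}\big((1+z)^w+(1-z)^w\big)^{n/w}.$$
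So a fraction at least $2^{-ng(\omega)-o(n)}$ of $\Lambda$ has weight $\omega n+O(\sqrt n)$. By averaging, the same holds for some translate of the code.

Let $\omega_0<\frac12$ solve $2\omega_0(1-\omega_0)=v$. Theorem 5 now gives
$$\mathcal R^{\rm dis}(v)\le g(\omega)+\Phi_\omega(v)-\gamma_\omega(v)\qquad(\omega_0<\omega\le\tfrac12).\tag{9}$$

Under the prior $\omega$, the pure-state channel has information at most $h_2(p)$. Its PGM error is twice the squared off-diagonal entry of the square root of the weighted $2\times2$ Gram matrix, namely
$$\frac{2\omega(1-\omega)(1-2p)^2}{1+4\sqrt{\omega(1-\omega)p(1-p)}}.$$
As $\omega\downarrow\omega_0$, some $p=O((\omega-\omega_0)^2)$ makes this less than $v$. Hence $\Phi_\omega(v)=o(\omega-\omega_0)$.

Since $g$ is convex and strictly decreasing, $B(v)<g(\omega_0)\le g(v/2)$. The infimum defining $B(v)$ can therefore be restricted to $\omega\ge\omega_1$ for some $\omega_1>\omega_0$. There $\gamma_\omega(v)$ is bounded away from zero, so (9) proves Step 1.

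**Step 2.** The functions $\Phi_\omega$ are convex with values in $[0,1]$. They are thus locally Lipschitz uniformly in $\omega$, and $B$ is continuous on $(0,\frac12]$. Continuity at zero follows from $g(v)\le B(v)\le g(v/2)$. So the infimum defining $B^*(\Delta)$ is attained at some $(t,u,v)$.

If $t=1$ or $v=0$, convexity makes its value at least $g(\Delta/2)>B(\Delta)$, which is impossible.

If $t<1$ and $v=\frac12$, then $t>0$ and $u<\frac12$. Lower $v$ by $\varepsilon$ and raise $u$ to compensate. The first term falls by at least a constant times $\varepsilon$. The second rises by $o(\varepsilon)$, by $B\le\Phi$ and (7). This is also impossible.

Hence $t<1$ and $0<v<\frac12$. Step 1 and (8) complete the proof. ∎
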